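\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title{Paving matroids, $h$-vectors and constant weight codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores raised the problem of how few bases a paving matroid without coloops can have, given its rank $r$ and its number of elements $n$. Equivalently, they asked how small the last entry of its $h$-vector can be. We solve this problem for all $r\ge 2$ and $n\ge r+2$. The least value of $h_r$ is $\binom{n-2}{r-1}-A(n-2,4,r-2)$, where $A(m,4,w)$ is the largest size of a binary code of length $m$, constant weight $w$ and minimum distance at least four. We also find all the extremal matroids. Each of them has a two-element cocircuit, with the single exception of the dual of the Fano matroid. As a consequence we determine when the bound coming from pure $O$-sequences is sharp.
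\end{abstract}

\section{Introduction}

The subject of this paper is an extremal problem for the number of bases of a matroid. A matroid of rank $r$ on $n$ elements may have just one basis, so any useful lower bound needs a further hypothesis. Dinolt \cite{Dinolt} and Murty \cite{Murty} showed that a connected matroid has at least $r(n-r)+1$ bases. Bj\"orner \cite{Bjorner-ineq} gave bounds that depend on the size of the smallest circuit. Such bounds are closely tied to the $h$-vector of the independence complex, whose entries are nonnegative and add up to the number of bases \cite{Bjorner-shell}.

A matroid is \emph{paving} if none of its circuits has fewer than $r$ elements. For these matroids $h_0,\dots,h_{r-1}$ depend only on $r$ and $n$, and the number of bases is $\binom{n-1}{r-1}+h_r$. If there is a coloop, then $h_r=0$. This leads to the following problem of Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}.

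\begin{prob}\label{problem}
Find the least value $g(r,n)$ of $h_r$ among the paving matroids of rank $r$ on $n$ elements that have no coloops.
\end{prob}

The closest earlier results are also in \cite{MNRV}. Its authors proved, for paving matroids, Stanley's conjecture \cite{Stanley} that a matroid $h$-vector is a pure $O$-sequence. It follows that $g(r,n)\ge f(r,n-r)$, where $f(r,s)$ is the least number of monomials of degree $r$ in $s$ variables such that every monomial of degree $r-1$ divides one of them. They also treated sparse paving matroids, that is, paving matroids whose duals are paving. For these they gave a lower bound that is attained by Steiner systems. Sparse paving matroids are equivalent to constant weight codes of distance four, a link that was used by Knuth \cite{Knuth} to construct many matroids.

Neither result answers Problem \ref{problem}. A general paving matroid can have hyperplanes of many different sizes, and it can have far fewer bases than any sparse paving matroid. The bound from pure $O$-sequences, as we will see, is almost never attained.

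Our main result is an exact formula. Write $A(m,4,w)$ for the largest number of $w$-subsets of an $m$-set such that any two of them share at most $w-2$ elements.

\begin{thm}\label{main}
Let $r\ge 2$ and $n\ge r+2$. Then
\[
g(r,n)=\binom{n-2}{r-1}-A(n-2,4,r-2).
\]
Equivalently, the least number of bases of a paving matroid of rank $r$ on $n$ elements without coloops is
\[
\binom nr-\binom{n-2}{r}-A(n-2,4,r-2).
\]
Up to isomorphism, the minimum is attained exactly by the matroids $M(\KK)$ of Definition \ref{construction} with $|\KK|=A(n-2,4,r-2)$ and, when $(r,n)=(4,7)$, also by the dual Fano matroid $F_7^*$.
\end{thm}

The case $n=r+1$ is trivial, as the only matroid without coloops is then a circuit. The numbers $A(m,4,w)$ are classical objects of coding theory \cite{BSSS}, and no closed formula for them is known. They cannot be avoided here: the theorem shows that evaluating $g$ and evaluating $A(m,4,w)$ are equivalent. Known results on codes and designs give closed formulas in rank at most five, in corank at most three, and for infinitely many $n$ in every rank.

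In Section \ref{sec-two} we describe the paving matroids that have a cocircuit of size two. It then remains to show that no other paving matroid has fewer bases. In Section \ref{sec-five} we do this in corank at least five by a weighted count over the restrictions to $r+2$ elements. This count does not require knowing the value of $A(n-2,4,r-2)$. Section \ref{sec-small} handles the smaller coranks and completes the proof, and Section \ref{sec-conseq} contains the explicit consequences.

\section{Preliminaries}

We follow \cite{Oxley} for matroid terminology. Throughout the paper $M$ is a paving matroid of rank $r\ge 2$ on a set $E$ of size $n$, and its corank $s:=n-r$ is at least $2$.

Call a hyperplane of $M$ \emph{large} if it has at least $r$ elements, and let $\HH$ be the set of large hyperplanes. A \emph{nonbasis} is a dependent set of size $r$. The following description goes back to Hartmanis \cite{Hartmanis}; see \cite[Section 2.1]{Oxley}.

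\begin{lem}\label{hartmanis}
Two distinct large hyperplanes of $M$ share at most $r-2$ elements, and the nonbases of $M$ are the $r$-subsets of its large hyperplanes. Conversely, suppose that $\HH$ is a family of proper subsets of $E$, each of size at least $r$, any two of which share at most $r-2$ elements. Then $\HH$ is the set of large hyperplanes of a unique paving matroid of rank $r$ on $E$.
\end{lem}

In particular, the number of nonbases is
\[
\nu(M)=\sum_{H\in\HH}\binom{|H|}{r}.
\]
For $H\in \HH$ put
\[
e(H):=|H|-r\qquad\text{and}\qquad c(H):=|E-H|,
\]
so that $e(H)+c(H)=s$. The number $c(H)$ is the size of the cocircuit complementary to $H$. A coloop is a cocircuit of size one, so $M$ has no coloops if and only if $c(H)\ge 2$ for every $H\in\HH$.

Let $f_j$ be the number of independent sets of size $j$. The \emph{$h$-vector} $(h_0,\dots,h_r)$ of $M$ is defined by
\[
\sum_{j=0}^r h_jx^j=\sum_{j=0}^r f_jx^j(1-x)^{r-j}.
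\]
As $M$ is paving, $f_j=\binom nj$ for $j<r$. Hence $h_j=\binom{s+j-1}{j}$ for $j<r$, and these entries add up to $\binom{n-1}{r-1}$. The sum of all the entries is $f_r=\binom nr-\nu(M)$. Therefore
\begin{equation}\label{top}
h_r=\binom{n-1}{r}-\nu(M),
\end{equation}
and Problem \ref{problem} asks for the largest possible number of nonbases.

A \emph{code of weight $w$} on a set $V$ is a family of $w$-subsets of $V$ in which any two distinct members share at most $w-2$ elements. Thus $A(m,4,w)$ is the largest size of a code of weight $w$ on an $m$-set. We have $A(m,4,0)=A(m,4,1)=1$ and $A(m,4,2)=\lfloor m/2\rfloor$. Taking complements gives $A(m,4,w)=A(m,4,m-w)$. For $1\le w\le m$ we will use the bounds
\begin{equation}\label{codebounds}
\frac1m\binom mw\;\le\; A(m,4,w)\;\le\;\frac1w\binom{m}{w-1}=\frac{1}{m-w+1}\binom mw .
\end{equation}
The lower bound is due to Graham and Sloane \cite{GS}: the $w$-subsets of $\mathbb{Z}/m\mathbb{Z}$ with a given sum form a code. The upper bound is Johnson's \cite{Johnson}: each $(w-1)$-set lies in at most one member of a code. Equality holds in the upper bound exactly when there is a \emph{Steiner system} $S(w-1,w,m)$, which is a code that covers every $(w-1)$-set. Finally, Sch\"onheim \cite{Schonheim} proved that
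\begin{equation}\label{schonheim}
A(m,4,3)=\left\lfloor \frac m3\left\lfloor\frac{m-1}{2}\right\rfloor\right\rfloor-\varepsilon ,
\end{equation}
where $\varepsilon=1$ if $m\equiv 5\pmod 6$ and $\varepsilon=0$ otherwise.

To shorten the statements below we write
\[
N(r,n):=\binom{n-2}{r}+A(n-2,4,r-2)=\binom{n-2}{s-2}+A(n-2,4,s).
\]

\section{Paving matroids with a cocircuit of size two}\label{sec-two}

We start with the matroids that will turn out to be extremal.

\begin{defi}\label{construction}
Fix distinct elements $x,y\in E$ and let $\KK$ be a code of weight $r-2$ on $E-\{x,y\}$. Define $M(\KK)$ to be the paving matroid of rank $r$ on $E$ whose large hyperplanes are $E-\{x,y\}$ and the sets $K\cup\{x,y\}$ with $K\in\KK$.
\end{defi}

Any two of these sets share at most $r-2$ elements, so $M(\KK)$ exists by Lemma \ref{hartmanis}. Each of them has at most $n-2$ elements, so $M(\KK)$ has no coloops. Moreover,
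\begin{equation}\label{count}
\nu(M(\KK))=\binom{n-2}{r}+|\KK|\le N(r,n),
\end{equation}
with equality if and only if $|\KK|=A(n-2,4,r-2)$.

\begin{lem}\label{two}
If $M$ has a cocircuit $\{x,y\}$ of size two, then $M=M(\KK)$ for some code $\KK$ of weight $r-2$ on $E-\{x,y\}$.
\end{lem}

\begin{proof}
The hyperplane $H_0=E-\{x,y\}$ is large. Any other large hyperplane has at least $r$ elements, of which at most $r-2$ lie in $H_0$. It is therefore of the form $K\cup\{x,y\}$ with $K\subseteq H_0$ and $|K|=r-2$. Two such hyperplanes share at most $r-2$ elements, so the corresponding sets $K$ share at most $r-4$. Hence these sets form a code.
\end{proof}

\begin{ex}\label{fano}
Let $r=4$ and $E=\{1,2,3,4,5,x,y\}$. The code $\KK=\{12,34\}$ has the largest possible size. The large hyperplanes of $M(\KK)$ are $12345$, $12xy$ and $34xy$, so there are $5+1+1=7$ nonbases. The large hyperplanes of $F_7^*$ are the complements of the seven lines of the Fano plane, and so $F_7^*$ also has $7$ nonbases. Both matroids have $28$ bases and $h$-vector $(1,3,6,10,8)$. They are not isomorphic, because $F_7^*$ has no cocircuit of size two.
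\end{ex}

\section{Matroids of corank at least five}\label{sec-five}

We now turn to matroids whose cocircuits all have at least three elements. We first describe how the large hyperplanes can meet a set of size $r+2$, and then add up this local information.

\subsection{Restrictions to $r+2$ elements}

For $T\subseteq E$ with $|T|=r+2$, let $\HH_T$ be the set of large hyperplanes $H$ with $|T-H|\le 2$.

\begin{lem}\label{local}
For every such $T$ one of the following holds.
\begin{enumerate}
\item $\HH_T$ consists of a single hyperplane $H$, and $|T-H|\le 1$.
\item Every $H\in\HH_T$ has $|T-H|=2$, and
\[
|\HH_T|\le\frac{r+2}{2},\qquad \sum_{H\in\HH_T}e(H)\le s-2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $H$ and $H'$ are distinct members of $\HH_T$. Then
\[
r-2\ge |H\cap H'|\ge|T\cap H\cap H'|\ge r+2-|T-H|-|T-H'|\ge r-2 ,
\]
so equality holds throughout. It follows that $T-H$ and $T-H'$ are disjoint sets of size two, and that $H\cap H'\subseteq T$.

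Consequently, if some $H\in\HH_T$ has $|T-H|\le1$, then it is the only member of $\HH_T$. Otherwise the sets $T-H$ for $H\in\HH_T$ are pairwise disjoint pairs in $T$, which gives the first inequality. In that case the sets $H-T$ are pairwise disjoint subsets of $E-T$, and $|H-T|=e(H)$. Since $|E-T|=s-2$, the second inequality follows.
\end{proof}

\subsection{A weighted count}

\begin{defi}\label{weights}
Assume that $M$ has no coloops. For an $(r+2)$-set $T$ and $H\in\HH_T$, write $c=c(H)$ and define
\[
w(H,T):=
\begin{cases}
\dbinom{r+2}{2} & \text{if } T\subseteq H,\\[10pt]
r+1+\dfrac{r(r+1)}{c} & \text{if } |T-H|=1,\\[10pt]
1+\dfrac{2r}{c-1}+\dfrac{r(r-1)}{c(c-1)} & \text{if } |T-H|=2 \text{ and } e(H)\ge1,\\[10pt]
1+\dfrac{2r}{c-1} & \text{if } |T-H|=2 \text{ and } e(H)=0.
\end{cases}
\]
Put $W(T):=\sum_{H\in\HH_T}w(H,T)$.
\end{defi}

The weights give each nonbasis a total of $\binom n2$, except that a nonbasis which is itself a hyperplane falls short by $\binom r2$. This shortfall is the part that we will compare with a code.

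\begin{lem}\label{identity}
Assume that $M$ has no coloops, and let $\nu_0$ be the number of its hyperplanes of size exactly $r$. Then
\[
\sum_{|T|=r+2}W(T)=\binom n2\,\nu(M)-\binom r2\,\nu_0 .
\]
\end{lem}

\begin{proof}
Fix $H\in\HH$ and write $e=e(H)$, $c=c(H)$ and $b=\binom{r+e}{r}$. We add up $w(H,T)$ over the sets $T$ with $H\in\HH_T$.
\begin{enumerate}
\item There are $\binom{r+e}{r+2}$ sets $T\subseteq H$. They contribute $\binom{r+e}{r+2}\binom{r+2}{2}=b\binom e2$.
\item There are $c\binom{r+e}{r+1}=bce/(r+1)$ sets with $|T-H|=1$. They contribute $b(ec+er)$.
\item There are $b\binom c2$ sets with $|T-H|=2$. They contribute $b\left(\binom c2+rc+\binom r2\right)$ if $e\ge 1$, and $b\left(\binom c2+rc\right)$ if $e=0$.
\end{enumerate}
Since $n=e+c+r$, we have
\[
\binom n2=\binom e2+\binom c2+\binom r2+ec+er+rc .
\]
So the total for $H$ is $b\binom n2$ when $e\ge1$. When $e=0$ we have $b=1$ and the total is $\binom n2-\binom r2$. Summing over $H$ proves the lemma.
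\end{proof}

\begin{lem}\label{load}
Assume that $s\ge5$ and that $c(H)\ge 3$ for all $H\in\HH$. Then $W(T)\le\binom{r+2}{2}$ for every $(r+2)$-set $T$, and the inequality is strict for at least one $T$.
\end{lem}

\begin{proof}
Suppose first that $T$ is as in case 1 of Lemma \ref{local}, with $\HH_T=\{H\}$. If $T\subseteq H$, then $W(T)=\binom{r+2}{2}$. If $|T-H|=1$, then
\begin{equation}\label{strict}
W(T)\le r+1+\frac{r(r+1)}{3}<\binom{r+2}{2}.
\end{equation}

Now suppose that $T$ is as in case 2. Then
\[
W(T)=|\HH_T|+2r\,S_1+r(r-1)\,S_2,
\]
where
\[
S_1=\sum_{H\in\HH_T}\frac{1}{c(H)-1}
\qquad\text{and}\qquad
S_2=\sum_{\substack{H\in\HH_T\\ e(H)\ge1}}\frac{1}{c(H)(c(H)-1)} .
\]
We bound the two sums separately. For $H\in\HH_T$ write $e=e(H)$ and $c=c(H)$. Since $e+c=s$ and $c\ge3$,
\[
\frac1{c-1}=\frac{1}{s-1}\left(1+\frac{e}{c-1}\right)\le\frac{1}{s-1}\left(1+\frac e2\right).
\]
Lemma \ref{local} and the assumption $s\ge5$ now give
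\[
2S_1\le\frac{(r+2)+(s-2)}{s-1}=1+\frac{r+1}{s-1}\le 1+\frac{r+1}{4}.
\]

For the second sum we claim that
\begin{equation}\label{cubic}
e\,c(c-1)\ge 4(e+c-2)=4(s-2)\qquad\text{whenever } e\ge1 .
\end{equation}
If $c=3$, then $e=s-3\ge2$, and \eqref{cubic} reads $6e\ge4e+4$, which holds. If $c\ge4$, then
\[
e(c^2-c-4)\ge c^2-c-4=4c-8+(c-1)(c-4)\ge 4c-8,
\]
which rearranges to \eqref{cubic}. By \eqref{cubic} and Lemma \ref{local},
\[
S_2\le\sum_{H\in\HH_T}\frac{e(H)}{4(s-2)}\le\frac14 .
\]
Combining the estimates, we obtain
\begin{equation}\label{total}
W(T)\le\frac{r+2}{2}+r+\frac{r(r+1)}{4}+\frac{r(r-1)}{4}=\binom{r+2}{2}.
\end{equation}

It remains to find a strict inequality. If some $H\in\HH$ has $e(H)\ge1$, then there is an $(r+2)$-set $T$ with $|T-H|=1$, and \eqref{strict} applies. If there is no such $H$, then every $T$ is as in case 2 and has $S_2=0$. As $r\ge2$, the inequality \eqref{total} is then strict.
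\end{proof}

\begin{thm}\label{five}
If $s\ge5$ and every cocircuit of $M$ has at least three elements, then $\nu(M)<N(r,n)$.
\end{thm}

\begin{proof}
Lemmas \ref{identity} and \ref{load} give
\begin{equation}\label{first}
\binom n2\,\nu(M)-\binom r2\,\nu_0<\binom{n}{r+2}\binom{r+2}{2}=\binom n2\binom{n-2}{r}.
\end{equation}
Fix a pair $\{x,y\}\subseteq E$, and delete it from each hyperplane of size $r$ that contains it. By Lemma \ref{hartmanis} the resulting sets form a code of weight $r-2$ on $E-\{x,y\}$. So each pair lies in at most $A(n-2,4,r-2)$ hyperplanes of size $r$. Summing over all pairs,
\begin{equation}\label{second}
\binom r2\,\nu_0\le\binom n2\,A(n-2,4,r-2).
\end{equation}
Add \eqref{first} and \eqref{second} and divide by $\binom n2$.
\end{proof}

\section{Matroids of corank at most four}\label{sec-small}

In small corank it is easier to work with complements. Call the sets $E-H$ with $H\in\HH$ the \emph{small cocircuits} of $M$. Each has at most $s$ elements, and by Lemma \ref{hartmanis} any two distinct small cocircuits satisfy
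\begin{equation}\label{union}
|D\cup D'|\ge s+2 .
\end{equation}

\begin{lem}\label{four}
If $s=4$ and every cocircuit of $M$ has at least three elements, then $\nu(M)<N(r,n)$.
\end{lem}

\begin{proof}
Let $M$ have $t$ small cocircuits of size three and $q$ of size four. Then $\nu(M)=q+t(n-3)$. By \eqref{union}, two small cocircuits of size three are disjoint, two of different sizes share at most one element, and two of size four share at most two. In particular $t\le n/3$.

To a small cocircuit of size four assign its four $3$-subsets. To a small cocircuit $D$ of size three assign the $3n-8$ three-element subsets of $E$ that contain at least two elements of $D$. The intersection conditions show that no $3$-set is assigned twice, so $4q+t(3n-8)\le\binom n3$. Hence
\[
\nu(M)\le\frac14\left(\binom n3+t(n-4)\right)\le\frac14\left(\binom n3+\frac{n(n-4)}{3}\right)=\frac{(n-3)(n^2+2n)}{24}.
\]
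On the other hand, the lower bound in \eqref{codebounds} gives
\[
N(r,n)\ge\binom{n-2}{2}+\frac{1}{n-2}\binom{n-2}{4}=\frac{(n-3)(n^2+3n-4)}{24}.
\]
The second quantity is larger, because $n=r+4>4$.
\end{proof}

\begin{lem}\label{three}
If $s=3$ and every cocircuit of $M$ has at least three elements, then $\nu(M)\le N(r,n)$. Equality holds if and only if $M$ is isomorphic to $F_7^*$.
\end{lem}

\begin{proof}
All small cocircuits have size three, and there are $\nu(M)$ of them. By \eqref{union} they form a code of weight three on $E$. Put $m=n-2$. Applying both bounds in \eqref{codebounds},
\[
\nu(M)\le\frac{n(n-1)}{6}=m+\frac{(m-1)(m-2)}{6}\le m+A(m,4,3)=N(r,n).
\]

Suppose that equality holds. Then the small cocircuits form a Steiner system $S(2,3,n)$, and
\begin{equation}\label{tight}
6A(m,4,3)=m^2-3m+2 .
\end{equation}
Each element lies in $(n-1)/2$ blocks of this system, and there are $n(n-1)/6$ blocks. So $n\equiv1$ or $3\pmod 6$. Since $n\ge5$, it follows that $m\ge 5$ and that $m\equiv5$ or $1\pmod 6$.

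If $m\equiv1\pmod 6$, then \eqref{schonheim} gives $6A(m,4,3)=m^2-m$, which contradicts \eqref{tight}. If $m\equiv5\pmod 6$, then \eqref{schonheim} gives $6A(m,4,3)=m^2-m-8$, and \eqref{tight} forces $m=5$. Thus $n=7$. The only Steiner system $S(2,3,7)$ is the Fano plane, so $M$ is isomorphic to $F_7^*$. Conversely, $F_7^*$ attains equality by Example \ref{fano}.
\end{proof}

We can now put the cases together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ have no coloops. If $M$ has a cocircuit of size two, then $M=M(\KK)$ by Lemma \ref{two}. In this case \eqref{count} shows that $\nu(M)\le N(r,n)$, with equality exactly when $\KK$ has the largest possible size.

Otherwise every cocircuit has at least three elements. If $s=2$, then $M$ has no large hyperplanes, and $\nu(M)=0<N(r,n)$. If $s\ge3$, then Lemma \ref{three}, Lemma \ref{four} and Theorem \ref{five} show that $\nu(M)\le N(r,n)$, with equality exactly for $F_7^*$.

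So the largest number of nonbases is $N(r,n)$, and it is attained by the stated matroids and no others. By \eqref{top},
\[
g(r,n)=\binom{n-1}{r}-\binom{n-2}{r}-A(n-2,4,r-2)=\binom{n-2}{r-1}-A(n-2,4,r-2).\qedhere
\]
\end{proof}

\section{Explicit values and pure $O$-sequences}\label{sec-conseq}

Theorem \ref{main} gives a closed formula whenever the relevant code size is known. The following table lists the cases of small rank or corank. The values of $A(n-2,4,3)$ are given by \eqref{schonheim}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}\hline
Case & $g(r,n)$\\ \hline
$r=2$ & $n-3$\\ \hline
$r=3$ & $\binom{n-2}{2}-1$\\ \hline
$r=4$ & $\binom{n-2}{3}-\lfloor (n-2)/2\rfloor$\\ \hline
$r=5$ & $\binom{n-2}{4}-A(n-2,4,3)$\\ \hline
$n=r+2$ & $\lceil r/2\rceil$\\ \hline
$n=r+3$ & $\binom{n-2}{2}-A(n-2,4,3)$\\ \hline
\end{tabular}
\end{center}

In higher rank we obtain a bound in closed form that is attained infinitely often.

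\begin{cor}\label{steiner}
Let $r\ge4$ and $n\ge r+2$. A paving matroid of rank $r$ on $n$ elements without coloops has at least
\[
2\binom{n-2}{r-1}+\frac{n-r}{n-r+1}\binom{n-2}{r-2}
\]
bases. Some such matroid attains this bound if and only if a Steiner system $S(r-3,r-2,n-2)$ exists. For each $r$ this happens for infinitely many $n$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the least number of bases is
\[
2\binom{n-2}{r-1}+\binom{n-2}{r-2}-A(n-2,4,r-2).
\]
The upper bound in \eqref{codebounds} and its equality case give the first two claims. Keevash \cite{Keevash} proved that, for fixed $w$ and all sufficiently large $m$, a system $S(w-1,w,m)$ exists provided that $w-i$ divides $\binom{m-i}{w-1-i}$ for $0\le i\le w-2$. If $m\equiv w\pmod{w!}$, then the product $(m-i)(m-i-1)\cdots(m-w+2)$ is congruent to $(w-i)!$ modulo $w!$. It is therefore divisible by $(w-i)!$, which is the required condition. Taking $w=r-2$ and $m=n-2$ gives the last claim.
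\end{proof}

Finally we return to the bound $g(r,n)\ge f(r,n-r)$ from the introduction.

\begin{cor}\label{pure}
Let $r\ge2$ and $n\ge r+2$. Then $g(r,n)=f(r,n-r)$ if and only if $n=r+2$ or $(r,n)=(2,5)$.
\end{cor}

\begin{proof}
As in \cite{MNRV}, color the monomial $x_1^{a_1}\cdots x_s^{a_s}$ by $\sum_i ia_i$ modulo $s$. Every monomial of degree $r-1$ divides one monomial of degree $r$ of each color. There are $\binom{n-1}{r}$ monomials of degree $r$, so the smallest color class shows that
\begin{equation}\label{color}
f(r,s)\le\frac1s\binom{n-1}{r}=\frac{n-1}{rs}\binom{n-2}{r-1}.
\end{equation}
Theorem \ref{main} and the upper bound in \eqref{codebounds}, taken with $w=s$, give
\[
g(r,n)\ge\frac{s-1}{s}\binom{n-2}{r-1}.
\]
Hence $g(r,n)>f(r,s)$ whenever $r(s-1)>n-1$, that is, whenever $(r-1)(s-2)>1$. This leaves the cases $s=2$ and $(r,s)=(2,3)$.

If $s=2$, there are $r$ monomials of degree $r-1$, and a monomial of degree $r$ is divisible by at most two of them. Together with \eqref{color} this gives $f(r,2)=\lceil r/2\rceil=g(r,r+2)$. If $(r,s)=(2,3)$, no quadratic monomial is divisible by all three variables, so \eqref{color} gives $f(2,3)=2=g(2,5)$.
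\end{proof}

\end{document}
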